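\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\pp{{\mathbb P}}
\def\pr{\mathsf{pr}}
\def\FN{\boldsymbol{F}_N}
\def\Id{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Hurwitz curves and pure braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auroux, Kulikov and Shevchishin
that an irreducible Hurwitz curve with $A$-type singularities in $\FN$ is
determined up to regular homotopy by its homology class and its
singularities, nodes being counted with signs. The proof rests on the
shape of Artin's relations for the pure braid group. It uses neither
pseudoholomorphic curves nor general position arguments for families.
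\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is about Hurwitz curves in the Hirzebruch surface $\FN$. These
are real surfaces which meet the ruling in the same way as an algebraic
curve disjoint from the section $E$ with $E^2=-N$. They may have
singularities of type $A_k$ and negative nodes; the definitions are
recalled in Section~\ref{curves}.

Moishezon \cite{Moi} found infinitely many pairwise non-isotopic
irreducible cuspidal Hurwitz curves with the same numerical invariants.
Auroux, Kulikov and Shevchishin \cite[Theorem~0.1]{AKS} showed that such
curves become equivalent once pairs of nodes of opposite signs may be
created and cancelled. Our purpose is to give a simpler proof of their
theorem.

\begin{thm}\label{main}
Let $H_0,H_1\subset\FN$ be homologous irreducible Hurwitz curves. Suppose
that they have equally many singularities of type $A_k$ for each $k\geq2$,
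and equally many nodes when these are counted with signs. Then there is a
regular homotopy from $H_0$ to $H_1$. It can be chosen so that all
creations of nodes precede all cancellations.
\end{thm}

The theorem of \cite{AKS} has a second clause, about symplectic forms
compatible with the ruling. That term is not defined there. We call a
symplectic form \emph{compatible} if it is positive on the fibers and
on $E$. This includes every form taming the complex structure, and so all
the forms on $\FN$ used in \cite{AKS}. Among them are the usual rotation
invariant K\"ahler forms, which we call \emph{standard} (see
Section~\ref{sympl}).

\begin{thm}\label{main2}
If moreover $H_0$ and $H_1$ are symplectic for a compatible form $\omega$,
then they are symplectically regular homotopic. Precisely, there are a
regular homotopy $H_t$ and a smooth family of diffeomorphisms $\psi_t$
of $\FN$, with $\psi_0=\psi_1=\Id$, such that every $\psi_t(H_t)$ is
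$\omega$-symplectic. If $\omega$ is standard, one can take $\psi_t=\Id$ for
all $t$.
\end{thm}

Thus for a non-standard form we let the ruling move with the curve. To keep
it fixed in that case we would need a symplectic isotopy statement which
\cite{AKS} quotes from the literature, and which we neither reprove nor
use; see \S\ref{quoted}.

\medskip
Two arguments for Theorem~\ref{main} appear in \cite{AKS}. The first
depends on the uniqueness of the factorization of $\Delta^{2N}$ into
positive full twists, which is proved by means of almost-algebraic curves,
Gromov compactness and automatic transversality. The second is given in
outline. It interpolates between sections of a line bundle with prescribed
jets, and relies on a description of generic one-parameter families which
is left to the reader. It does not treat the symplectic clause.

We replace both by one observation (Proposition~\ref{units}). When
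opposite nodes are allowed to cancel, the nodal factors of braid monodromy
factorizations form a group, and \emph{this group is the pure braid group
itself}, because each of Artin's relations is a consequence of Hurwitz
moves. A factorization is then determined, up to such cancellations, by its
product and its image in the symmetric group. The only deformation we need,
apart from isotopies, is one explicit creation of nodes.

The general plan, through weak equivalence and marked transpositions, is
that of the first proof in \cite{AKS}. The auxiliary statements
\ref{iso}, \ref{create}, \ref{conj} and \ref{clebsch} are known, and we
include short proofs of all of them. Conjugations were already absorbed
into additional factors in \cite[Theorem~1.1]{KK}, and a group presentation
is used to prove stable equivalence of factorizations in \cite{Au2}. Groups
defined by conjugation relations are Kulikov's $C$-groups \cite{Ku}. A close
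geometric relative of Proposition~\ref{units} is Kamada's unknotting theorem
for singular surface braids without branch points \cite{Ka}, extended by
Iwakiri \cite{Iw}. The proof of Theorem~\ref{main2} combines the arguments of
Thurston \cite{Th} and Moser \cite{Mos} with the familiar rescaling of the
fibers (see \cite{Au1}).

Section~\ref{curves} passes from curves to words in the braid group, and
Section~\ref{semi} contains the algebra. Theorem~\ref{main} is proved in
Section~\ref{reg} and Theorem~\ref{main2} in Section~\ref{sympl}.

\section{Hurwitz curves}\label{curves}

\subsection{Definitions}
Let $\pr:\FN\to\pp^1$ be the ruling and $F$ a fiber. We identify
$L=\FN\setminus E$ with the total space of $\mathcal O(N)$.

\begin{df}
A \emph{Hurwitz curve} is the image $H\subset L$ of a closed oriented
surface under a smooth map which, away from a finite set $Z\subset H$, is an
embedding positively transverse to the fibers. Each point of $Z$ is of one
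of two kinds.
\begin{itemize}
\item[(i)] An \emph{$A_k$-point}, $k\geq0$: near it $H$ is the complex curve
$y^2=x^{k+1}$, in holomorphic coordinates with $\pr(x,y)=x$. Its
\emph{exponent} is $k+1$.
\item[(ii)] A \emph{negative node}: two branches, both positively transverse
to the fibers, cross transversally with index $-1$. Its \emph{exponent}
is $-2$.
\end{itemize}
The curve is \emph{irreducible} if $H\setminus Z$ is connected.
\end{df}

Vertical tangencies, positive nodes and cusps have exponents $1$, $2$ and
$3$. The \emph{degree} $m=H\cdot F$ depends only on the homology class. The
points of $\pr(Z)$ are the \emph{singular values}. As in the proof in
\cite{AKS}, the points of $Z$ are taken to lie in distinct fibers. For other
curves a preliminary small perturbation is understood: translate the germs
at $Z$ in the direction of the base and cut off. This keeps a symplectic
curve symplectic.

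\begin{df}
An \emph{$H$-isotopy} of a Hurwitz curve is its motion under a smooth
isotopy of $\FN$ which maps fibers to fibers, preserves $E$, and is
holomorphic on a neighborhood of the $A_k$-points. A \emph{creation of a pair
of nodes} is a smooth homotopy which, in a chart with real coordinates
$(x,y,u,v)$ and $\pr=(x,y)$, consists of the two sheets
\[
u+iv=\pm(x^2-t+iy),\qquad -1\leq t\leq1,
\]
and which is an isotopy elsewhere. Its reverse is a \emph{cancellation}. A
\emph{regular homotopy} is a finite succession of these three operations.
\end{df}

Less regular isotopies are also admitted in \cite{AKS}. Excluding them only
strengthens the conclusions.

\subsection{Braid monodromy}
Let $C_m$ be the space of $m$-element subsets of $\cc$, and let
$Br_m=\pi_1(C_m,Q)$ be the braid group, with standard generators
$a_1,\dots,a_{m-1}$ and central element $\Delta^2=(a_1\cdots a_{m-1})^m$. The
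pure braid group $P_m$ is the kernel of the homomorphism
$\gamma:Br_m\to\Sigma_m$ onto the symmetric group. A \emph{half-twist} is a
conjugate of $a_1$, and a \emph{full twist} is the square of a half-twist.
We use three classical facts.
\begin{itemize}
\item[(B1)] $\pi_2(C_m)=0$ \cite{FN}.
\item[(B2)] A braid commuting with $a_1^e$, $e\neq0$, has a representative
whose first two strands are the edges of a thin band which avoids the other
strands and returns to its initial position \cite{FRZ}.
\item[(B3)] $P_m$ has a presentation whose generators are full twists
$A_{ij}$, one for each pair of strands, and whose relations all have the
form $WA_{ij}W^{-1}=A_{ij}$, with $W$ a word in the generators and their
inverses. This is Artin's presentation \cite{Ar}, \cite[Lemma~1.8.2]{Bi},
usually written as $A_{rs}^{-1}A_{ij}A_{rs}=VA_{ij}V^{-1}$.
\end{itemize}

Fix an affine coordinate $z$ on $\pp^1$ such that $\infty$ is not a singular
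value of the curves considered, and a linear holomorphic fiber coordinate
$w$ on $L$ over $\cc$. A curve $H$ gives a map $z\mapsto H_z$ from
$\cc\setminus\pr(Z)$ to $C_m$. Choose a base point $b$, a path from $Q$ to
$H_b$, and arcs from $b$ to the singular values, disjoint except at $b$ and
numbered in their order around $b$. The loops which follow these arcs and
encircle their ends give braids $g_1,\dots,g_n$. The word
$[g_1]\cdots[g_n]$ is a \emph{factorization} of $H$. Here $g_i$ is a
half-twist raised to the exponent of the corresponding point of $Z$, and
$g_1\cdots g_n=\Delta^{2N}$. The \emph{Hurwitz move}
\begin{equation}\label{move}
[g][g']\longleftrightarrow[gg'g^{-1}][g]
\end{equation}
on two adjacent letters is realized by a change of arcs.

The next statement is due to Kulikov--Teicher \cite{KT} and
Kharlamov--Kulikov \cite{KK}; see also \cite{Au1}. We recall the proof
because we want negative nodes and smooth isotopies.

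\begin{prop}\label{iso}
Two Hurwitz curves $H,H'\subset\FN$ of degree $m$ with a common
factorization are $H$-isotopic.
\end{prop}

\proof A smooth homotopy of $z\mapsto H_z$ which is constant near the singular
values is an $H$-isotopy, since its velocity extends to a vertical vector
field. We use this throughout.

First move the base point, the singular values and, up to isotopy, the arcs
of $H$ to those of $H'$. This is done by a compactly supported isotopy of the
$z$-plane which is a translation near each singular value. Next, following
the chosen paths, arrange that $H_b=H'_b=Q$.

Near a singular value, say $z=0$, the two sheets which meet have an equation
$(w-c(z))^2=u(z)z^e$ with $c,u$ holomorphic and $u(0)\neq0$. At a negative
node they are instead $w=c(z)\pm d(z)$, with $d$ an orientation reversing
local diffeomorphism. Fiberwise affine isotopies, and in the second case an
isotopy of the base, bring these to $w^2=z^e$ and $w=\pm\bar z$. Move the other
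sheets to fixed constants. After this is done for both curves, they
coincide over a small disc $D_i$ around each singular value.

Along the arc from $b$ to $D_i$ the two curves trace paths in $C_m$ with
common ends. As the factorizations agree, these paths differ by a braid
$\beta$ which commutes with the local monodromy $a_1^e$. By (B2), after
shrinking $D_i$, we can realize $\beta$ by an isotopy of the $w$-plane which
moves rigidly a small disc containing the two meeting sheets, and finally
maps it to itself by $w\mapsto\pm w$. Apply this isotopy over $D_i$ and cut it
off over a collar. The curve returns to itself over $D_i$, and its path
changes by $\beta$. So we can make the two paths homotopic, and then make
$H$ and $H'$ coincide over a neighborhood of all the arcs and discs. The rest
of $\pp^1$ is a disc, and over it the two maps to $C_m$ are homotopic relative
to the boundary by (B1).
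\qed

\begin{lem}[cf.\ {\cite[Lemma 2.9]{AKS}}]\label{create}
Let $s$ be a factorization of $H$ and let $g$ be a full twist. An $H$-isotopy
followed by a creation of a pair of nodes turns $H$ into a curve with
factorization $s\,[g][g^{-1}]$.
\end{lem}

\proof Take a disc $D\subset\cc$ disjoint from the arcs, and join it to $b$ by
one more arc, placed last. Identify $D$ with $\{x^2+y^2\leq9\}$, preserving
orientation, so that $x^2-1+iy$ is a holomorphic coordinate near $(1,0)$. Let
$\chi:D\to[0,1]$ be smooth, equal to $1$ for $x^2+y^2\leq4$ and to $0$ near
$\partial D$. Over $D$ consider the model formed by the two sheets
\[
w=\pm\bigl(x^2+1-(1+t)\chi+iy\bigr),\qquad -1\leq t\leq 1,
\]
and $m-2$ distant constant sheets. The two sheets can meet only where $y=0$
and $x^2\leq1$, and there $\chi=1$. So the model is a creation of a pair of
nodes. At $t=1$ its positive node is holomorphic, and the monodromies of the
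nodes are $h^2$ and $h^{-2}$, where $h$ is the half-twist exchanging the two
sheets.

By a homotopy of $z\mapsto H_z$ supported near $D$, make $H$ equal over $D$ to
the model at $t=-1$. Any loop in $C_m$ can be inserted along the radii of a
collar of $D$. Hence we can arrange that $h$, transported back to $Q$, is any
prescribed half-twist, and we take one with square $g$. Now run the model.
The order of the two new letters is immaterial, by \eqref{move}.
\qed

\section{Factorization semigroups}\label{semi}

\subsection{Words in the braid group}
Let $m\geq2$. A \emph{letter} is a symbol $[h^e]$, where $h$ is a half-twist and
$e\in\{-2,1,2,3,\dots\}$. It is \emph{nodal} if $e=\pm2$. Let $S$ be the
semigroup of words, the empty one included, modulo Hurwitz moves, and let
$\alpha:S\to Br_m$ be the product map. Write $\lambda(q)s$ for the result of
replacing each letter $[g]$ of $s$ by $[qgq^{-1}]$. Repeated use of
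\eqref{move} gives
\begin{equation}\label{comm}
s\,s'=\bigl(\lambda(\alpha(s))s'\bigr)\,s .
\end{equation}
In particular, a word with product $1$ is central.

The \emph{shadow} of $[h^e]$ is the transposition $\tau=\gamma(h)$ marked with
the integer $e$, written $\tau_e$. It depends only on the braid $h^e$. Indeed
$e$ is the exponent sum, and $\tau$ is the permutation of $h^e$ if $e$ is odd,
and its only linked pair of strands if $e$ is even.

\begin{lem}[cf.\ {\cite[Lemma 3.6]{AKS}}]\label{conj}
If $[g]$ and $[g']$ have the same shadow, then $g'=pgp^{-1}$ for some
$p\in P_m$.
\end{lem}

\proof As $P_m$ is normal, we may assume $g=a_1^e$. Write $g'=qgq^{-1}$. Then
$\gamma(q)$ preserves $\{1,2\}$, so $\gamma(q)=\gamma(c)$ for some $c$ in the
subgroup generated by $a_1,a_3,\dots,a_{m-1}$. Since $c$ commutes with $a_1$,
we can take $p=qc^{-1}$.
\qed

\subsection{The group of nodes}
Call $[g][g^{-1}]=[g^{-1}][g]$, where $g$ is a full twist, a \emph{nodal pair}.
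Two words $s,s'$ are \emph{weakly equivalent} if
\[
s\,c=s'c'\quad\text{in }S
\]
for some products $c,c'$ of nodal pairs. Nodal pairs are central, so this is
an equivalence relation compatible with multiplication. Let $M$ be the
quotient semigroup; $\alpha$ descends to it. The nodal letters are invertible
in $M$, and so they generate a group $U\subset M$. By \eqref{comm}, for every
letter $[g]$ and every $u\in U$,
\begin{equation}\label{normal}
u\,[g]\,u^{-1}=[\alpha(u)\,g\,\alpha(u)^{-1}],\qquad [g]\,U\subset U\,[g].
\end{equation}

\begin{prop}\label{units}
The product map $\alpha:U\to P_m$ is an isomorphism.
\end{prop}

\proof Let $WA_{ij}W^{-1}=A_{ij}$ be one of the relations (B3), and let $u\in U$
be the word $W$ evaluated on the letters $[A_{rs}]$. By \eqref{normal},
\[
u\,[A_{ij}]\,u^{-1}=[WA_{ij}W^{-1}]=[A_{ij}].
\]
Hence $A_{ij}\mapsto[A_{ij}]$ defines a homomorphism $\iota:P_m\to U$, and
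$\alpha\iota=\Id$. By Lemma~\ref{conj}, every full twist has the form
$g=pA_{ij}p^{-1}$ with $p\in P_m$. Then $[g]=\iota(p)[A_{ij}]\iota(p)^{-1}$ by
\eqref{normal}. So $\iota$ is onto, and it is inverse to $\alpha$.
\qed

\subsection{Words in the symmetric group}
Assign to $\tau_e$ the value $\tau^e\in\Sigma_m$. On shadows, the move
\eqref{move} becomes
$\tau_e\,\sigma_f\leftrightarrow(\tau^e\sigma\tau^{-e})_f\,\tau_e$, and
\eqref{comm} still holds. The following lemma is the theorem of Clebsch
\cite{Cl}, with marks added as in \cite[\S4.1]{AKS}.

\begin{lem}\label{clebsch}
Consider words in marked transpositions whose values have product $1$ and
generate $\Sigma_m$. Two such words with the same marks, counted with
multiplicity, are related by Hurwitz moves.
\end{lem}

\proof A block of letters with product $1$ is central. Placing it after any
other letter and applying \eqref{comm} conjugates it by the value of that
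letter. Therefore:
\begin{itemize}
\item[$(*)$] a block with product $1$ can be conjugated by any element of the
group generated by the values of the other letters, these being left unchanged.
\end{itemize}
A letter with even mark $e$ is such a block, so it can be turned into
$(12)_e$ and set aside. We may thus assume that all marks are odd. The effect
of a move on the transpositions is then independent of the marks.

Ignoring the marks, we show by induction on $m$ that the word can be brought
to the form
\begin{equation}\label{form}
(12)\cdots(12)\cdot(13)(13)\cdot(14)(14)\cdots(1m)(1m).
\end{equation}
This is clear for $m=2$. For $m\geq3$, choose an equivalent word in which the
number $k$ of letters moving $m$ is least. The moves
$\tau\cdot\sigma\to\sigma\cdot\sigma\tau\sigma$ push these letters to the right
end without changing $k$. They are then all equal, say to $(am)$, because for
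$a\neq b$ the move $(am)(bm)\to(ab)(am)$ lowers $k$. The total product is $1$,
so $k$ is even and the other letters have product $1$. Transitivity shows that
$k>0$ and that the other letters generate $\Sigma_{m-1}$. If $k\geq4$, then
$(*)$ turns the last two letters into $(12)(12)$, which again lowers $k$. So
$k=2$, and by $(*)$ we can take $a=1$. Now apply the induction hypothesis to
the other letters.

Any two transpositions $\tau,\sigma$ in \eqref{form} satisfy
$\tau\sigma\tau=\sigma\tau\sigma$. As in \cite[Claim~4.3]{AKS}, the three moves
\[
\tau_e\,\sigma_f\to(\tau\sigma\tau)_f\,\tau_e\to
\sigma_e\,(\tau\sigma\tau)_f\to\tau_f\,\sigma_e
\]
exchange two adjacent marks. So the marks can be put in any order.
\qed

\section{Regular homotopy}\label{reg}

\subsection{Weak equivalence}

\begin{thm}\label{weak}
Let $s,s'$ be words with $\alpha(s)=\alpha(s')\in P_m$ and with equally many
letters of each exponent $e\neq\pm2$. Suppose that the permutations of the
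letters of each word generate $\Sigma_m$. Then $s$ and $s'$ are weakly
equivalent.
\end{thm}

\proof We compute in $M$. Moving the nodal letters to the left by
\eqref{normal}, we get
\[
s\in U\,[g_1]\cdots[g_n],\qquad s'\in U\,[g'_1]\cdots[g'_n],
\]
where the $[g_i]$ and $[g_i']$ are the non-nodal letters of $s$ and $s'$.
Lemma~\ref{clebsch} applies to their shadows. So after Hurwitz moves we may
assume that $[g_i']$ has the same shadow as $[g_i]$ for every $i$. By
Lemma~\ref{conj}, Proposition~\ref{units} and \eqref{normal}, we have
$[g_i']=u_i[g_i]u_i^{-1}$ with $u_i\in U$. Moving these elements of $U$ to the
left as well gives $s'=us$ for some $u\in U$. Since $\alpha(s')=\alpha(s)$, we
have $\alpha(u)=1$. Hence $u=1$ by Proposition~\ref{units}.
\qed

\subsection{Proof of Theorem \ref{main}}
The two curves have the same degree $m$. If $m=1$, their factorizations are
empty and Proposition~\ref{iso} applies. Otherwise let $s_0,s_1$ be
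factorizations of $H_0,H_1$. Both have product $\Delta^{2N}$, so their
exponents have the same sum. By hypothesis the letters of exponents $\pm2$ and
$e\geq3$ contribute equally to the two sums. Hence $s_0$ and $s_1$ also have
equally many letters of exponent $1$. By irreducibility, the permutations of
the letters of $s_i$ generate a transitive group. This group is generated by
transpositions, so it is $\Sigma_m$.

Theorem~\ref{weak} gives $s_0c_0=s_1c_1$ in $S$, where $c_0,c_1$ are products of
nodal pairs. By Lemma~\ref{create}, isotopies and creations turn $H_i$ into a
curve $H_i'$ with factorization $s_ic_i$. By Proposition~\ref{iso}, $H_0'$ and
$H_1'$ are $H$-isotopic. Passing from $H_0$ to $H_0'$, then to $H_1'$, and
then back to $H_1$, we obtain the required regular homotopy.
\qed

\section{Symplectic regular homotopy}\label{sympl}

We now prove Theorem~\ref{main2}. Among the oriented tangent planes of a curve
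we include their limits at the singular points. The curve is
\emph{$\omega$-symplectic} if $\omega$ is positive on all of them. Let $H_t$ be
the regular homotopy just constructed, made stationary near $t=0$ and $t=1$.
The tangent planes of all the $H_t$ form a compact set $T$.

Let $\eta$ be the pull-back of the Fubini--Study form of area $1$ on $\pp^1$. It
is non-negative on $T$, and vanishes only on the positively oriented vertical
planes, which occur at the $A_0$-points. Give $L$ its usual Hermitian metric.
Let $\theta$ be the angular form of the Chern connection, normalized to have
period $1$, so that $d\theta=-N\eta$. Put $r=\|w\|^2/(1+\|w\|^2)$. The form
$\nu=dr\wedge\theta$ extends smoothly to $\FN$ and is positive on the fibers.
Its kernel is the horizontal distribution, which consists of complex lines and
is tangent to $E$. For $a\in\rr$ and a smooth function $\mu$ on $[0,1]$ with
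$\mu(0)=0$, the closed form
\[
\Omega_{a,\mu}=a\eta+d\bigl(\mu(r)\theta\bigr)
=\bigl(a-N\mu(r)\bigr)\eta+\mu'(r)\,\nu
\]
has area $\mu(1)$ on $F$ and $a-N\mu(1)$ on $E$. It is \emph{standard} if
$\mu'>0$ and $a>N\mu(1)$.

\subsection{Compatible forms}
Let $\omega$ be compatible. Then $\omega^2>0$, because this form has no zeros
and its integral is $\omega(F)\bigl(2\omega(E)+N\omega(F)\bigr)>0$. Choose a
neighborhood $V$ of $E$ which misses all the $H_t$ and on which $\omega$ is
positive on horizontal planes. Choose $\kappa=\Omega_{a,\mu}$ cohomologous to
$\omega$, with $\mu'\geq0$ and $\mu(r)=0$ outside $V$. Then
$a-N\mu\geq\omega(E)>0$, so $\kappa^2\geq0$. Also $\omega\wedge\eta>0$
everywhere and $\omega\wedge\nu>0$ on $V$, so $\omega\wedge\kappa>0$. Hence the
cohomologous forms
\[
\omega_s=(1-s)\omega+s\kappa,\qquad 0\leq s<1,
\]
are symplectic. By Moser's theorem \cite{Mos} there is an isotopy $\Phi_s$ with
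$\Phi_0=\Id$ and $\Phi_s^*\omega=\omega_s$.

Outside $V$ we have $\omega_s=(1-s)\omega+sa\eta$. This form is positive on $H_0$
and $H_1$ for every $s<1$. For some $s_1$ close to $1$ it is positive on all of
$T$, since $\omega>0$ near the vertical planes of $T$ and $\eta$ has a positive
lower bound on the rest of $T$. Let $s(t)$ rise from $0$ to $s_1$ while
$H_t=H_0$, stay constant, and return to $0$ while $H_t=H_1$. Then
$\psi_t=\Phi_{s(t)}$ has the required properties.

\subsection{Standard forms}\label{standard}
Let $\rho(w)=\varepsilon w$, and suppose for the moment only that $\omega$ tames
the complex structure. The planes of $T$ near the vertical ones are complex
lines, so $\rho^*\omega$ is positive on them for every $\varepsilon>0$. As
$\varepsilon\to0$, the form $\rho^*\omega$ converges on compact subsets of $L$ to
the pull-back of an area form of $\pp^1$. So for small $\varepsilon$ it is
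positive on all of $T$, and $\rho(H_t)$ is an $\omega$-symplectic regular
homotopy. It remains to join $H=H_i$ to $\rho(H)$, for $i=0,1$, by an
$H$-isotopy through symplectic curves.

Let now $\omega=\Omega_{a,\mu}$ be standard. Define radial diffeomorphisms
$\Phi_s(w)=f_s(r)w$, with $f_s>0$ and $0\leq s\leq1$, by
\[
\mu(r\circ\Phi_s)=(1-s)\,\mu(r)+s\,\mu(r\circ\rho).
\]
They join $\Id$ to $\rho$ and preserve $\theta$. Thus
$\Phi_s^*\omega=(1-s)\omega+s\rho^*\omega$, which is positive on $H$.

Finally we make $\Phi_s$ holomorphic near each $A_k$-point $p$ of $H$. Take a
logarithmic cut-off function $\chi$ with values in $[0,1]$, equal to $1$ near
$p$, supported in the $\delta$-ball around $p$, and with
$|d\chi|\leq\delta/\operatorname{dist}(\cdot,p)$. Regard $f_s$ as a function on
$\FN$ and replace it by $f_s+\chi\,(f_s(p)-f_s)$. This changes nothing for
$s=0,1$, and near $p$ the new map is multiplication by a constant. On the ball,
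its differential is within $O(\delta)$ of a convex combination of the
differentials at $p$ of $\Phi_s$ and of $w\mapsto f_s(p)w$. In the splitting
into horizontal and vertical planes, such a combination is $\Id\oplus A$ with
$A$ symmetric and positive definite. It therefore pulls $\omega$ back to a
positive combination of $\eta$ and $\nu$, which is positive on complex lines.
For small $\delta$ the curve $H$ is complex in the ball. So the new maps are
still diffeomorphisms, being increasing along each ray, and they carry $H$ to
symplectic curves. This proves Theorem~\ref{main2}.
\qed

\subsection{Comparison with the original argument}\label{quoted}
In \cite{AKS} the symplectic clause is deduced from the assertion that
symplectic Hurwitz curves with a common factorization are $H$-isotopic through
symplectic curves (Theorem~3.8 there, attributed to \cite{KT,KK}). Since
Theorem~\ref{weak} supplies the same algebraic input, that deduction is
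unaffected by our simplification. Explicitly, if the assertion is granted for
a form taming the complex structure, then applying it to $H_i$ and $\rho(H_i)$
in the first paragraph of \S\ref{standard} gives $\psi_t=\Id$ for that form too.
We have argued directly because the symplectic results of \cite{KK} concern
$\cc\pp^2$.

\end{document}
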